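\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{AFMR sum rules in La$_{0.95}$Sr$_{0.05}$MnO$_3$:
A lower bound on the local canting and an upper bound on phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact inequality is derived between the quasi-ferromagnetic mode of the
antiferromagnetic resonance (AFMR) and the local overlap of ferromagnetic and
antiferromagnetic order. It holds for arbitrary isotropic interactions and
arbitrary spin textures, including exchange-coupled nanoscale droplets, to which
the usual counting of resonance lines does not apply. The inequality is applied
to published data on La$_{0.95}$Sr$_{0.05}$MnO$_3$, assuming the established
form of the magnetic anisotropy and constants no larger than in LaMnO$_3$. The
mean local canting is then at least twice that of the parent compound. The
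ferromagnetic volume fraction is at most about 0.09, whereas separation into
pure phases requires 0.15. An explicit structure shows that the bound is nearly
optimal for these data.
\end{abstract}

\maketitle

Whether lightly doped LaMnO$_3$ is canted or phase separated is among the oldest
questions in the physics of manganites. Wollan and Koehler \cite{wollan} found
ferromagnetic (FM) and antiferromagnetic (AFM) Bragg peaks in the same samples,
and de Gennes \cite{degennes} explained them by a canting of two sublattices due
to double exchange. Later calculations favored FM regions embedded in an AFM
matrix \cite{kagan,dagotto}.

Strong evidence for canting came from antiferromagnetic resonance (AFMR).
Pimenov et al.\ \cite{pimenov} observed only two modes in untwinned
La$_{0.95}$Sr$_{0.05}$MnO$_3$, a quasi-ferromagnetic (F) and a
quasi-antiferromagnetic one. Neither mode split in a field, and a two-sublattice
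model described both. The same analysis has been applied to other compositions
\cite{europhys,ivannikov}. Further tests have been based on the magnetization
\cite{geck} and on the spin-wave branches \cite{roman,fishman}. The
spectroscopic tests compare a uniformly canted state with a sum of
{\em independent} FM and AFM spectra. However, the inhomogeneities seen by
neutrons are platelets only about 17~\AA\ wide and two Mn layers thick
\cite{hennion}, which cannot be assumed to precess independently of the matrix.
NMR on ceramics points to fully FM regions \cite{allodi}. Ivannikov et al.\
\cite{ivannikov} concluded that AFMR leaves room for a modulated canting angle,
but gave no limit on the modulation.

In this paper such a limit is obtained. We show that line counting cannot detect
a strongly coupled mixture, and replace it by an inequality which holds at any
coupling and on any length scale. The tools are standard: the first-moment sum
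rule \cite{hohenberg} and the Bogoliubov inequality \cite{mermin}. Related sum
rules have been used for pseudo-Goldstone gaps \cite{rau}, for random-anisotropy
magnets \cite{chudnovsky}, and for the vector chirality at finite wave vector
\cite{momoi}. The new step is to turn the uniform resonance into a bound on the
local canting and on the FM volume fraction. No new measurements are reported.

The following low-temperature data are used. The axes $(x,y,z)$ lie along
$(a,b,c)$. The saturation magnetization of La$_{0.95}$Sr$_{0.05}$MnO$_3$ is
$M_0=92.1$~emu/g, and the spontaneous moment along $c$ is $M=17.5$~emu/g, so that
$m\equiv M/M_0=0.19$ \cite{pimenov}. The F mode lies at $\nu_F\simeq180$~GHz
\cite{ivannikov}. For an ac field along $b$ its measured strength is
$4\pi\rho\chi_F=0.012\pm0.003$, where $\rho=6.55$~g/cm$^3$. The fit to the
magnetization curves and zero-field frequencies gives the static value
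$4\pi\rho\chi_y=0.0080$ \cite{pimenov,label}. Hence
\begin{equation}
\eta\equiv\chi_F/\chi_y=1.5\pm0.4 .
\label{eta}
\end{equation}
Since $\eta$ cannot exceed unity, the line essentially exhausts the static
susceptibility, and we use $\eta=1$.

In LaMnO$_3$ crystals of the same series the two modes nearly coincide at
$\nu_0\simeq520$~GHz \cite{ivannikov}. The weak moment of LaMnO$_3$ is
$0.18\,\mu_B$ \cite{skumryev}, i.e.\ $m_0=0.045$. A canting angle of $2^\circ$,
i.e.\ $m_0=0.035$, is also quoted \cite{cestelli}. The larger value gives the
weaker bounds and is used unless stated otherwise.

Consider a sample of unit mass with spins ${\bf S}_i=S{\bf n}_i$ and
magnetization ${\bf M}=\gamma\hbar\sum_i{\bf S}_i=M_0\overline{\bf n}$. The bar
denotes the average over sites. Let $\sigma_i=\pm1$ alternate between the $ab$
layers. The Hamiltonian is
\begin{eqnarray}
{\cal H}&=&{\cal H}_0+\tfrac12K_x\overline{n_x^2}
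+\tfrac12K_z\overline{n_z^2}\nonumber\\
&&-\tfrac12 d\;\overline{\sigma_i({\bf n}_i\times{\bf n}_{i+c})_x}-HM_z .
\label{ham}
\end{eqnarray}
Here ${\cal H}_0$ is {\em any} Hamiltonian that is invariant under global spin
rotations. It may contain superexchange, double exchange, Coulomb repulsion,
lattice distortions and dopant disorder. The remaining terms are the single-ion
anisotropy, the Dzyaloshinsky-Moriya (D-M) interaction and the Zeeman energy.
For two uniform sublattices they reduce to the corresponding terms of
Ref.~\cite{pimenov}. No assumption is made here about the spin arrangement.

We write $q_\alpha=\langle\overline{n_\alpha^2}\rangle$ and
$\kappa=K_x-K_z$. The local canting is measured by
\begin{equation}
w=\tfrac12\big\langle\overline{\sigma_i({\bf n}_i\times{\bf n}_{i+c})_x}
\big\rangle=\big\langle\overline{n_{iz}\Lambda_i}\big\rangle ,
\label{w}
\end{equation}
where
\[
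\Lambda_i=\tfrac12\left(\sigma_{i+c}\,n_{i+c,y}+\sigma_{i-c}\,n_{i-c,y}\right).
\]
The second form of $w$ follows from $\sigma_{i\pm c}=-\sigma_i$ by shifting the
site index. It shows that $w$ is the FM component of a spin multiplied by the
N\'eel component of its own neighbors. Uniform canting by an angle $\theta$ gives
$w=\sin\theta\cos\theta\simeq m$. The interior of a collinear FM or AFM region
contributes nothing. Thus $w$ contains the information that is missing from the
Bragg intensities.

Let $k_\alpha$ be the second derivative of the energy with respect to a rigid
rotation of all spins about the axis $\alpha$. The unknown ${\cal H}_0$ does not
contribute to it. A rotation about $y$ leaves $\Lambda_i$ unchanged and sends
$n_z$ to $n_z\cos\varphi-n_x\sin\varphi$. A rotation about $x$ leaves the D-M
term unchanged. Differentiating Eq.~(\ref{ham}) twice therefore gives
\begin{eqnarray}
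k_x&=&K_z(q_y-q_z)+MH,\label{kx}\\
k_y&=&d\,w+\kappa\,(q_z-q_x)+MH.\label{ky}
\end{eqnarray}

These two numbers constrain the absorption spectrum. Take a thermal state with
energies $E_a$ and populations $p_a$. For every transition $s=(a,b)$ with
$\hbar\omega_s=E_b-E_a>0$ define
\[
Y_s=\left[\frac{2(p_a-p_b)}{\hbar\omega_s}\right]^{1/2}\langle b|M_y|a\rangle ,
\]
and define $X_s$ in the same way with $M_x$. By the Kubo formula, $|Y_s|^2$ is
the contribution of this transition to the susceptibility along $b$. Hence
$\sum_s|Y_s|^2\le\chi_y$, the difference being the nonnegative contribution of
degenerate levels. Since $M_\alpha/\gamma\hbar$ generates the rotations,
\[
\langle[M_\alpha,[{\cal H},M_\alpha]]\rangle=\gamma^2\hbar^2k_\alpha ,\quad
\langle[M_x,M_y]\rangle=i\gamma\hbar M .
\]
Inserting a complete set of states, one obtains
\begin{eqnarray}
&&\sum_s\omega_s^2|X_s|^2=\gamma^2k_x,\quad
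\sum_s\omega_s^2|Y_s|^2=\gamma^2k_y,\label{first}\\
&&\sum_s\omega_s\,{\rm Im}\,(X_s^*Y_s)=\gamma M.\label{zeroth}
\end{eqnarray}
All terms in Eq.~(\ref{first}) are nonnegative, so we may keep only those of the
F line. Their total strength is $\chi_F$ and their rms frequency is
$\omega_F=2\pi\nu_F$. We also apply the Cauchy-Schwarz inequality to the factors
$\omega_sX_s$ and $Y_s$ in Eq.~(\ref{zeroth}). The results are
\begin{equation}
k_y\ge\chi_F\,\omega_F^2/\gamma^2,\qquad k_x\ge M^2/\chi_y .
\label{two}
\end{equation}
Their product is the basic inequality of this work:
\begin{equation}
\eta\,\nu_F^2\le\nu_*^2\equiv
\left(\frac{\gamma}{2\pi}\right)^2\frac{k_xk_y}{M^2}.
\label{main}
\end{equation}
If no absorption lies below the F line, then
$\sum_s|Y_s|^2\le\gamma^2k_y/\omega_F^2$. In that case the same steps give
$\nu_F\le\nu_*$ without any knowledge of the intensities.

Equations (\ref{kx})--(\ref{main}) are exact for quantum spins at any
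temperature. The spontaneous state is reached by letting $H\to+0$ after the
thermodynamic limit. The equations also hold for the spin waves of classical
spins about any stable, possibly metastable, configuration. Indeed, the part of
$M_\alpha$ that is linear in the deviations generates an infinitesimal rigid
rotation. Its double commutator with the quadratic Hamiltonian is the Hessian of
the energy evaluated on this displacement. This equals $k_\alpha$, because the
gradient of the energy vanishes.

Inequality (\ref{main}) becomes an equality when the F mode is a rigid
precession. Small rotations $\varphi_x,\varphi_y$ give
$\delta M_x=M\varphi_y$ and $\delta M_y=-M\varphi_x$, and the torque equations
read
\begin{equation}
M\dot\varphi_y=-\gamma k_x\varphi_x,\qquad
M\dot\varphi_x=\gamma k_y\varphi_y .
\label{rigid}
\end{equation}
Therefore $\nu_F=\nu_*$ and $\chi_F=\chi_y=M^2/k_x$. This is exact for two
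uniform sublattices, whose F mode consists of just these two rotations. As a
check, the parameters of Ref.~\cite{pimenov} give $k_x=3.1\cdot10^6$~erg/g and
$k_y=3.9\cdot10^5$~erg/g. From them $\nu_F=178$~GHz and
$4\pi\rho\chi_y=0.008$, in agreement with the values above.

Equality is also reached by inhomogeneous states. Take a noncollinear texture
${\bf n}_i^0$ in the $bc$ plane. Let each local configuration occur as often as
its image under a shift by one layer combined with $n_y\to-n_y$. This symmetry
and the reflection $n_x\to-n_x$ make the torques and all mixed second derivatives
with respect to the three rotation angles vanish. The three diagonal derivatives
are assumed positive. The admissible choice
\[
{\cal H}_0=\lambda\sum_{ij}({\bf n}_i\!\cdot\!{\bf n}_j
-{\bf n}^0_i\!\cdot\!{\bf n}^0_j)^2
+\lambda\sum_{ijk}({\bf n}_i\!\cdot\!{\bf n}_j\!\times\!{\bf n}_k)^2
\]
locks this texture in a finite sample as $\lambda\to\infty$. Only the rigid
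rotations then remain soft, as in the general theory of noncollinear magnets
\cite{halperin,andreev}. Two of them give the mode (\ref{rigid}), which is
excited by an ac field in the $ab$ plane. The third is conjugate to $M_z$ and
gives a mode excited along $c$. Both are nondegenerate and cannot split in a
field. A locked FM-AFM mixture thus has the same number of lines and the same
excitation conditions as a canted antiferromagnet. To tell them apart one has to
use the {\em value} of $\nu_F$.

For the numerical evaluation the spins are treated as classical unit vectors, as
in Ref.~\cite{pimenov}, and $H=0$. Two assumptions are made about the constants:

(i) The product $K_zd$ is not larger than in LaMnO$_3$. For a hole-free matrix
this is part of the phase-separation hypothesis itself. It is also supported by
paramagnetic ESR, where doping by excess oxygen lowers the crystal-field constant
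and leaves the D-M constant nearly unchanged (see Ref.~\cite{deisenhofer}).

(ii) The ratio $\kappa'=\kappa/d$ lies between 0 and 0.1. The fit of
Ref.~\cite{pimenov} gives 0.04, and the near degeneracy of the modes of
LaMnO$_3$ also indicates a small $\kappa$.

Put $q=q_z$. Since $q_y\le1-q$ and $q_x\ge0$, Eqs.~(\ref{kx}) and (\ref{ky})
give
\[
k_x\le K_z(1-2q),\qquad k_y\le d\,(w+\kappa'q).
\]
The parent compound is a uniform two-sublattice magnet, so Eq.~(\ref{main}) is an
equality for it. With $l_0=(1-m_0^2)^{1/2}$, its constants obey
\[
K_zd\,(1-2m_0^2)\,m_0(l_0+\kappa'm_0)=(2\pi M_0m_0\nu_0/\gamma)^2 .
\]
We eliminate $K_zd$ and drop the small positive term $\kappa'm_0$. This gives
\begin{equation}
g(q)\equiv(1-2q)(w+\kappa'q)\ge R,
\label{g}
\end{equation}
\begin{equation}
R=\eta\,\frac{m^2\nu_F^2}{m_0\,\nu_0^2}\,(1-2m_0^2)\,l_0 .
\label{R}
\end{equation}
Only measured ratios enter $R$. Rounding down, $R=0.095$ for $m_0=0.045$ and
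$R=0.122$ for $m_0=0.035$.

Equation (\ref{g}) implies $w+\kappa'q\ge R$. For any $q'$ between 0 and $q$ one
therefore has
\begin{eqnarray}
g(q')-g(q)&=&(q-q')\,[\,2w+2\kappa'(q+q')-\kappa'\,]\nonumber\\
&\ge&(q-q')(2R-\kappa')\ \ge\ 0 .
\label{mono}
\end{eqnarray}
The choice $q'=0$ yields the first result, which is valid for every spin
arrangement:
\begin{equation}
w\ge R=0.095 .
\label{wbound}
\end{equation}
The mean local canting is at least twice that of LaMnO$_3$, where
$w\simeq m_0$. The N\'eel component seen by the FM moment is $w/m\ge0.5$. This
ratio would be 0.98 for uniform canting and 0.20 for macroscopic separation into
a ferromagnet and LaMnO$_3$. Moreover, a single bond contributes at most $1/2$ to
$w$. Hence a fraction of at least $(R-m_0)/(\frac12-m_0)\simeq11\%$ of the
$c$-axis bonds is canted more strongly than in the parent compound.

The second result limits the volume of the FM regions. Let a fraction $f$ of the
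spins point along $c$ and form runs of mean length $L$ along the $c$ axis. The
regions may have any shape and lateral size. The other spins are arbitrary,
except that none is tilted against the net moment ($n_{iz}\ge0$). This class
includes uniform canting, canting with a positive modulated angle, and the usual
two-phase models.

Within a run $n_y=0$, so only the two adjoining spins contribute to the sum of
$n_{iz}\Lambda_i$ over the run. This sum is therefore at most 1. On all other
sites $n_{iz}\Lambda_i\le n_{iz}$. Consequently
\[
w\le f/L+(m-f),\qquad q\ge f .
\]
Equation (\ref{mono}) with $q'=f$ now gives
\begin{equation}
(1-2f)\left[m-\left(1-\frac1L-\kappa'\right)f\right]\ge R .
\label{fbound}
\end{equation}
The largest $f$ allowed by this quadratic inequality is listed in
Table~\ref{tab}. Separation into a ferromagnet and undoped LaMnO$_3$ requires
$f_{\rm PS}=(m-m_0)/(1-m_0)$, which exceeds every entry. The margin is a factor
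of 1.8 or more for thick regions. For $L=2$ and $m_0=0.045$ it is too small to be
significant.

\begin{table}[t]
\caption{Upper bound $f_{\max}$ on the FM volume fraction from
Eq.~(\ref{fbound}), for $\eta=1$ and $\kappa'=0.1$. Also listed is the upper
bound on $\nu_*$ for the fully separated state, $\nu_F(g/R)^{1/2}$, evaluated
with $f=f_{\rm PS}$, $q=f+(1-f)m_0^2$ and $w=(1-f)m_0+f/L$. The observed mode
lies at 180~GHz.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$m_0$&$f_{\rm PS}$& &$L=\infty$&$L=4$&$L=3$&$L=2$\\ \hline
0.045&0.152&$f_{\max}$&0.085&0.107&0.117&0.143\\
     &     &$\nu_*$ (GHz)&113&148&157&175\\
0.035&0.161&$f_{\max}$&0.058&0.073&0.080&0.097\\
     &     &$\nu_*$ (GHz)&91&125&134&151\\
\end{tabular}
\end{ruledtabular}
\end{table}

The thinnest regions are covered if the two inequalities (\ref{two}) are used
separately. This requires one more input, the interlayer exchange of LaMnO$_3$,
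$J_2=-0.58$~meV \cite{moussa,hennion}. In the notation of Ref.~\cite{pimenov} it
corresponds to $A=7.3\cdot10^7$~erg/g. The two-sublattice relations
$m_0=d/(A+K_z)$ and $K_z(A+K_z)=(2\pi M_0\nu_0/\gamma)^2$ then give
$K_z=3.8\cdot10^6$~erg/g and $d=3.5\cdot10^6$~erg/g for the parent compound.
Suppose that doping increases neither constant. With
$M^2/\chi_y=3.15\cdot10^6$~erg/g one finds
\begin{equation}
f\le q\le\frac12\left(1-\frac{M^2}{K_z\chi_y}\right)\simeq0.09 .
\label{qbound}
\end{equation}
This holds for FM regions of any size and needs no condition on the sign of
$n_{iz}$. An error of 5\% in $M^2/K_z\chi_y$ shifts the bound by 0.02. The other
inequality gives $w+\kappa'q\ge0.11$ if $\chi_F$ is set equal to the static
value, and $w+\kappa'q\ge0.17\pm0.04$ with the measured line strength.

These bounds are close to the best that the inputs allow. Take a locked texture
with the constants of LaMnO$_3$ and $\kappa'=0.1$, consisting of thick FM regions
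with $f=0.08$ and a matrix canted uniformly with $\sin\theta=0.12$. It has
$m=0.19$, $w=0.109$ and $q=0.093$. Equation (\ref{rigid}) then gives
$\nu_F=180$~GHz and $4\pi\rho\chi_y=0.008$, as observed. No argument based on
these inputs alone can therefore exclude $f=0.08$, compared with our limits of
0.085 and 0.09.

Finally, we discuss what follows for the phase-separation scenario.

- A fully separated state cannot hide its low-frequency response by coupling to
the matrix. By Eq.~(\ref{main}), a line at $\nu_F$ carries at most the fraction
$(\nu_*/\nu_F)^2$ of $\chi_y$. For thick FM regions this is 40\% at 180~GHz.
Equation (\ref{eta}) gives 75\% even at twice the quoted error.

- For thick regions the conclusion does not require equal anisotropy in the two
phases. The $k_\alpha$ are additive, $k_\alpha=(1-f)k_\alpha^0+fa_\alpha$, where
$k_\alpha^0$ refers to LaMnO$_3$ and $a_\alpha$ to the ferromagnet. For an
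isotropic ferromagnet
\[
\nu_*=(1-f)\,\frac{m_0}{m}\,\nu_0=104~{\rm GHz}.
\]
This value is the same whether the weak moment of LaMnO$_3$ comes from the D-M
term or from tilted single-ion axes \cite{talbayev}. A uniaxial ferromagnet with
the gap of about 10~GHz assumed in Ref.~\cite{pimenov} raises $\nu_*$ only to
124~GHz. A gap of 47~GHz would be needed to reach the observed frequency.

- A moderate modulation of the canting angle is allowed. Equation (\ref{qbound})
limits the rms variation of $n_z$ to $(q-m^2)^{1/2}\le0.23$, or about
$0.9\,\mu_B$. This is compatible with the magnetic contrast of $0.7\,\mu_B$
deduced for the platelets at $x=0.06$ \cite{hennion}.

The numerical bounds, unlike the sum rules, depend on the assumed anisotropy.
Like the two-sublattice model, Eq.~(\ref{ham}) omits terms that alternate within
an $ab$ layer \cite{deisenhofer}. If kept explicitly, they would add to $k_x$ and
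$k_y$ and could weaken the bounds; we have not proved a bound that includes them.
The magnetostatic energy is omitted as well. For round or $c$-flattened droplets
only its uniform part can raise $k_y$, by at most
$4\pi\rho M^2=2.5\cdot10^4$~erg/g, which lowers $R$ by less than 10\%.

Assumption (i) is essential. If doping multiplied $K_zd$ by some factor, $R$
would be divided by it, and thick pure phases would need a factor of about 2.5.
If instead the intrinsic canting of LaMnO$_3$ is below $1^\circ$, as neutron data
suggest (see Ref.~\cite{cestelli}), then $R>m$. A matrix of undoped LaMnO$_3$
would then be excluded by a still larger margin, but even uniform canting would
require $K_zd$ to grow on doping. Equations (\ref{kx})--(\ref{main}) remain valid
in a field along $c$, so an independent determination of the constants in the
doped crystal could be inserted directly.

In conclusion, the number of AFMR lines and their excitation conditions do not
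distinguish a canted antiferromagnet from a strongly coupled mixture of phases.
The frequency of the F mode does, through an exact inequality that is independent
of the exchange interactions and of the spin texture. Under the stated
assumptions on the anisotropy, the published spectra of
La$_{0.95}$Sr$_{0.05}$MnO$_3$ require a mean local canting $w\ge0.095$ and limit
the FM volume fraction to about 0.09. The exclusion of pure phase separation
\cite{pimenov} is thereby made quantitative and extended to exchange-coupled
regions of nanometer size. Partial segregation below this limit cannot be ruled
out by the zero-field data used here.

\end{document}
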